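\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\pos}[1]{\langle #1\rangle}

\title{On cyclic orders in dp-minimal expansions of the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the following theorem of Alouf: a dp-minimal
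expansion of $(\Z,+,0,1)$ whose monster model $G$ satisfies
$G^{00}\neq G^{0}$ defines the cyclic order induced on $\Z$ by some
irrational rotation. We first describe the definable subsets of $\Z$ in
terms of arcs and congruences, and then read off the cyclic order at an
endpoint of one arc. The main tools are Ramsey's theorem and an
elementary lemma on periods.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns one case of the classification problem for
dp-minimal expansions of $(\Z,+,0,1)$. Throughout, ``definable'' allows
parameters, and two structures on $\Z$ are \emph{interdefinable} if they
have the same definable relations. By \cite{CP18}, a stable dp-minimal
expansion of $(\Z,+,0,1)$ has no new definable relations. There are
three basic unstable examples.

$\bullet$ The usual order. The structure $(\Z,+,0,1,<)$ is dp-minimal,
and no proper expansion of it is \cite{ADH16}. Alouf \cite{Alo20} showed
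that the order can be recovered, in a dp-minimal expansion, from any
infinite definable set of natural numbers.

$\bullet$ Valuations. Adding a $p$-adic valuation preserves
dp-minimality \cite{AD19}. So does adding a \emph{generalized valuation},
that is, the valuation attached to a strictly descending chain of
subgroups of $\Z$ \cite{Cla20}.

$\bullet$ Cyclic orders. Let $\T:=\R/\Z$. For irrational $\alpha$, define
$\eta_\alpha:\Z\to\T$ by $\eta_\alpha(x):=x\alpha+\Z$, and let
$C_\alpha$ be the pullback under $\eta_\alpha$ of the positively oriented
strict cyclic order on $\T$. Tran and Walsberg \cite{TW23} proved that
$(\Z,+,0,1,C_\alpha)$ is dp-minimal.

Alouf conjectured \cite[Conjecture 1.1]{Alo24} that every proper
dp-minimal expansion of $(\Z,+,0,1)$ defines a relation of exactly one of
these three kinds. His main result in that paper identifies the
expansions of the third kind.

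\begin{thm}[{\cite[Theorem 1.2]{Alo24}}]\label{thm:main}
If a dp-minimal expansion $\cZ$ of $(\Z,+,0,1)$ has a monster model $G$
with $G^{00}\neq G^{0}$, then $\cZ$ defines $C_\alpha$ for some
irrational $\alpha$.
\end{thm}

Our purpose is to give a short proof of Theorem~\ref{thm:main}. We say
that $\eta_\alpha$ is a \emph{definable character} of $\cZ$ if, whenever
$K\subseteq U\subseteq\T$ with $K$ closed and $U$ open, there is a
definable $B\subseteq\Z$ such that
\[
\eta_\alpha^{-1}(K)\subseteq B\subseteq\eta_\alpha^{-1}(U).
\]
The hypothesis $G^{00}\neq G^{0}$ is used only to produce such a
character. We call $Y\subseteq\Z$ a \emph{step set} (for $\alpha$) if
there is a finite $F\subseteq\T$ such that, for each connected component
$I$ of $\T\setminus F$, the set $\eta_\alpha^{-1}(I)$ is either contained
in $Y$ or disjoint from $Y$. We deduce Theorem~\ref{thm:main} from:

\begin{thm}\label{thm:step}
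Let $\cZ$ be a dp-minimal expansion of $(\Z,+,0,1)$, and let $\alpha$ be
an irrational number such that $\eta_\alpha$ is a definable character of
$\cZ$. For every definable $D\subseteq\Z$ there is $m\geq1$ such that
$\{y\in\Z: a+my\in D\}$ is a step set for all $a\in\Z$.
\end{thm}

When $C_\alpha$ is already known to be definable, this description of
definable sets is due to Simon and Walsberg \cite{SW19}. Here we obtain
it before $C_\alpha$ is available.

The proof in \cite{Alo24} begins with a theorem on the genericity of
infinite definable sets, which rests on \cite{Alo20} and \cite{DG17}. It
then builds a uniformly definable family of infinite sets with
arbitrarily small image in $\T$, defines $C_\alpha$ in the Shelah
expansion of $\cZ$, and returns to $\cZ$ by means of \cite{SW19}. We use
none of these steps. We do take two ideas from \cite{Alo24}. One is to
pass to a character and approximate arcs by definable sets. The other is
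to look for small translations that preserve a definable set away from
finitely many points of $\T$: our Proposition~\ref{prop:almost} is a
finitary counterpart of \cite[Lemma 5.12 and Corollary 5.16]{Alo24}.

The savings come from two elementary lemmas. Lemma~\ref{lem:separate}
shows that translates of a \emph{single} approximate arc already separate
points at every scale, which gives Proposition~\ref{prop:almost}
directly. Lemma~\ref{lem:periods}, a variant of the periodicity theorem
of Fine and Wilf \cite{FW65}, then turns the small translations into a
congruence condition. As in \cite{TW23}, it is convenient at that point
to work in the group $\Z+\Z\alpha$.

\section{Preliminaries}

From now on, $\cZ$ is a dp-minimal expansion of $(\Z,+,0,1)$ and $G$ is a
monster model of its theory. Every integer is $\emptyset$-definable, so
the same is true of every set definable in $\cZ$.

\subsection{Dp-minimality}

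We use the following standard form of dp-minimality.

\begin{fact}[{\cite[Section 4.2]{Sim15}}]\label{fact:dp}
If two sequences in $G$ are mutually indiscernible and $x\in G$, then at
least one of them is indiscernible over $x$.
\end{fact}

\begin{notation}
For $A\subseteq\Z$ and $a,a'\in\Z$, let
\[
\Delta_A(a,a'):=\{x\in\Z:\text{exactly one of }x+a,\ x+a'
\text{ lies in }A\}.
\]
For definable $A$ we use the same notation in $G$.
\end{notation}

\begin{lem}\label{lem:finite}
For definable $X,D\subseteq\Z$ there is $N\geq 2$ with the following
property. For all integers $a_1,\dots,a_N,b_1,\dots,b_N$ there are $i<i'$
and $j<j'$ such that
\[
\Delta_X(a_i,a_{i'})\cap\Delta_D(b_j,b_{j'})=\emptyset.
\]
\end{lem}

\begin{proof}
Otherwise, compactness gives infinite sequences $(a_i)_{i\geq1}$ and
$(b_j)_{j\geq1}$ in $G$ for which all these intersections are nonempty.
By Ramsey's theorem and compactness \cite[Section 4.1]{Sim15}, we can
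take them mutually indiscernible. Neither sequence is indiscernible over
an element of $\Delta_X(a_1,a_2)\cap\Delta_D(b_1,b_2)$. This contradicts
Fact~\ref{fact:dp}.
\end{proof}

\subsection{Connected components and characters}

Recall that $G^{0}$ is the intersection of the definable subgroups of $G$
of finite index, and that $G^{00}$ is the smallest type-definable
subgroup of bounded index, which exists by NIP. Thus
$G^{00}\subseteq G^{0}\subseteq mG$ for all $m\geq1$.

\begin{fact}[{\cite[Section 8.1]{Sim15}}]\label{fact:logic}
With the logic topology, $G/G^{00}$ is a compact Hausdorff group. The
preimage in $G$ of a closed subset is type-definable over any small
model, and in particular over $\Z$.
\end{fact}

\begin{fact}[{\cite[Section 1.5.2]{Rud62}}]\label{fact:characters}
The continuous homomorphisms from a compact Hausdorff abelian group to
$\T$ separate its points.
\end{fact}

\section{Obtaining a definable character}

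This section contains our only use of the hypothesis on connected
components. Compare \cite[Section 4]{Alo24}.

\begin{lem}\label{lem:character}
If $G^{00}\neq G^{0}$, then $\eta_\alpha$ is a definable character of
$\cZ$ for some irrational $\alpha$.
\end{lem}

\begin{proof}
Pick $g\in G^{0}\setminus G^{00}$. By Facts~\ref{fact:logic}
and~\ref{fact:characters}, there is a homomorphism $h:G\to\T$ such that
$h(g)\neq0$ and $h^{-1}(K)$ is type-definable over $\Z$ for every closed
$K\subseteq\T$. Write $h(1)=\alpha+\Z$.

Suppose that $m\alpha\in\Z$ for some $m\geq1$. Then each formula over
$\Z$ in a partial type defining $\ker h$ holds on $m\Z$, and so, by
elementarity, on $mG$. This gives $g\in mG\subseteq\ker h$, a
contradiction. Hence $\alpha$ is irrational, and $h$ extends
$\eta_\alpha$.

If $K\subseteq U$ with $K$ closed and $U$ open, then $h^{-1}(K)$ and
$h^{-1}(\T\setminus U)$ are disjoint and type-definable over $\Z$. By
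compactness, some formula over $\Z$ holds on the first set and fails on
the second. Its solutions in $\Z$ form the required set $B$.
\end{proof}

\section{Periodicity}

The goal of this section is Theorem~\ref{thm:step}. For the rest of the
paper we fix an irrational $\alpha$ such that $\eta:=\eta_\alpha$ is a
definable character of $\cZ$. Note that $\eta(\Z)$ is dense in $\T$.

\begin{notation}
For $x\in\Z$, let $\pos{x}$ be the element of $(-\frac12,\frac12)$
congruent to $x\alpha$ modulo $1$. Integers $z,z'$ are
\emph{$\delta$-apart} if $|\pos{z-z'}|\geq\delta$, that is, if $\eta(z)$
and $\eta(z')$ have distance at least $\delta$ in $\T$. For an interval
$I\subseteq\R$ we write $\eta^{-1}I:=\{x\in\Z:x\alpha\in I+\Z\}$. Fix a
definable set $X$ with
\[
\eta^{-1}\left[-\tfrac1{16},\tfrac1{16}\right]\subseteq X\subseteq
\eta^{-1}\left(-\tfrac18,\tfrac18\right).
\]
\end{notation}

A set $A\subseteq\Z$ is \emph{generic} if $A-C=\Z$ for some finite
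$C\subseteq\Z$. The set $X$ is generic, since finitely many translates of
an arc by elements of $\eta(\Z)$ cover $\T$. If $A$ is not generic, then
every finite $W\subseteq\Z$ has a translate $W+g$ disjoint from $A$: take
any $g\notin A-W$.

We know nothing yet about the shape of $X$ near its ends. The next lemma
uses, in place of an endpoint, the level at which $X$ stops being
generic.

\begin{lem}\label{lem:separate}
For every $\delta>0$ there is $r\geq1$ with the following property. For
every finite $W\subseteq\Z$ there is a map $\sigma:W\to\Z$, taking at
most $r$ values, such that whenever $z,z'\in W$ are $\delta$-apart, the
set $\Delta_X(\sigma(z),\sigma(z'))$ contains $z$ or $z'$.
\end{lem}

\begin{proof}
For $s\in\R$ let $X_s:=\{x\in X:\pos{x}>s\}$. These sets decrease as $s$
grows, $X_{-1/8}=X$ is generic, and $X_{1/8}=\emptyset$. So
\[
t:=\sup\{s:X_s\text{ is generic}\}
\]
is a real number, $X_{t-\delta/2}$ is generic, and $X_{t+\delta/2}$ is
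not. Choose a finite $C$ with $X_{t-\delta/2}-C=\Z$, and let $r:=|C|$.

Given $W$, choose $g\in\Z$ such that $W+C+g$ is disjoint from
$X_{t+\delta/2}$. For each $z\in W$ we have $z+g\in X_{t-\delta/2}-C$, so
we can choose $\sigma(z)\in C+g$ with $z+\sigma(z)\in X_{t-\delta/2}$.

Let $z,z'\in W$, and suppose that neither lies in
$\Delta_X(\sigma(z),\sigma(z'))$. Since $z'+\sigma(z')\in X$, we get
$z'+\sigma(z)\in X$. This integer belongs to $W+C+g$, so
$\pos{z'+\sigma(z)}\leq t+\delta/2$. Therefore
\[
\pos{z'-z}=\pos{z'+\sigma(z)}-\pos{z+\sigma(z)}<\delta,
\]
where the equality holds because both terms of the difference lie in
$(-\frac18,\frac18)$. By symmetry, $\pos{z-z'}<\delta$ as well. So $z$
and $z'$ are not $\delta$-apart.
\end{proof}

\begin{prop}\label{prop:almost}
For every definable $D\subseteq\Z$ there is $N$ with the following
property. For every $\delta>0$ there are $d\in\Z$ with $0<\pos{d}<\delta$
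and points $u_1,\dots,u_N\in\T$ such that each point of
$\eta(\Delta_D(0,d))$ is within distance $\delta$ of some $u_i$.
\end{prop}

\begin{proof}
Let $N$ be given by Lemma~\ref{lem:finite} for $X$ and $D$. Fix
$\delta>0$, and let $r$ be given by Lemma~\ref{lem:separate}. By Ramsey's
theorem, there is $M$ such that every coloring of the pairs from
$\{1,\dots,M\}$ with $r^N$ colors has a homogeneous set of size $N$.
Choose integers $b_1,\dots,b_M$ with
$0<\pos{b_1}<\dots<\pos{b_M}<\delta$.

Suppose that for all $j<j'$ the set $\Delta_D(b_j,b_{j'})$ contains $N$
elements $z^{jj'}_1,\dots,z^{jj'}_N$ that are pairwise $\delta$-apart.
Apply Lemma~\ref{lem:separate} to the set $W$ of all these elements, and
color the pair $j<j'$ by
\[
\bigl(\sigma(z^{jj'}_1),\dots,\sigma(z^{jj'}_N)\bigr).
\]
Let $S$ be a homogeneous set of size $N$, with color $(a_1,\dots,a_N)$.
For any $i<i'$, and any $j<j'$ in $S$, one of $z^{jj'}_i$ and
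$z^{jj'}_{i'}$ lies in $\Delta_X(a_i,a_{i'})$, and both lie in
$\Delta_D(b_j,b_{j'})$. So the sequences $(a_i)_{i\leq N}$ and
$(b_j)_{j\in S}$ contradict the choice of $N$.

Hence, for some $j<j'$, the set $\Delta_D(b_j,b_{j'})$ does not contain
$N$ elements that are pairwise $\delta$-apart. Let $d:=b_{j'}-b_j$. Then
$0<\pos{d}<\delta$, and $\Delta_D(0,d)=\Delta_D(b_j,b_{j'})+b_j$ does not
contain $N$ such elements either. Take a maximal subset of
$\Delta_D(0,d)$ whose elements are pairwise $\delta$-apart, and let
$u_1,\dots,u_N$ be any list that includes its image under $\eta$.
\end{proof}

\begin{notation}
Let $\Gamma:=\Z+\Z\alpha\subseteq\R$, a group isomorphic to $\Z^2$. For
$f:\Gamma\to\{0,1\}$ and an interval $J\subseteq\R$, we say that
$\gamma\in\Gamma$ is a \emph{period of $f$ on $J$} if $f(u+\gamma)=f(u)$
for all $u\in J\cap\Gamma$. If $\gamma>0$ is such a period, then $f$
takes the same value at any two points of $J\cap\Gamma$ that differ by an
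integer multiple of $\gamma$.
\end{notation}

\begin{lem}\label{lem:periods}
Let $f:\Gamma\to\{0,1\}$, let $I\subseteq\R$ be a nonempty open interval,
and let $(\gamma_n)$ be a sequence of positive elements of $\Gamma$
tending to $0$. Suppose that, for each compact interval $J\subseteq I$,
$\gamma_n$ is a period of $f$ on $J$ for all large $n$. Then there is
$m\geq1$ such that $f$ is constant on $I\cap(u+m\Gamma)$ for every
$u\in\Gamma$.
\end{lem}

\begin{proof}
Fix a compact interval $J\subseteq I$ of length $\ell>0$. Choose $k$ such
that, for all $n\geq k$, $\gamma_n<\ell/2$ and $\gamma_n$ is a period of
$f$ on $J$. Let $e:\Gamma\to\{0,1\}$ be the function that agrees with $f$
on $J\cap\Gamma$ and has period $\gamma_k$ on $\R$. Let
$\Lambda\leq\Gamma$ be the group of periods of $e$ on $\R$.

Given $n\geq k$ and $u\in\Gamma$, pick $u'\in u+\Z\gamma_k$ in the left
half of $J$. Then $u'+\gamma_n\in J$, so
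\[
e(u+\gamma_n)=f(u'+\gamma_n)=f(u')=e(u).
\]
Thus $\gamma_n\in\Lambda$ for all $n\geq k$. In particular, $\Lambda$ is
not discrete in $\R$, so it is not cyclic. It therefore has finite index
$m$ in $\Gamma\cong\Z^2$, and $m\Gamma\subseteq\Lambda$.

It remains to check that $f=e$ on $I\cap\Gamma$. Given
$u\in I\cap\Gamma$, choose $n\geq k$ such that $\gamma_n$ is a period of
$f$ on the convex hull of $J\cup\{u\}$, and pick
$u'\in J\cap(u+\Z\gamma_n)$. Then $f(u)=f(u')=e(u')=e(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Apply Proposition~\ref{prop:almost} to $D$ with $\delta=1/n$, obtaining
an integer $d_n$ and a tuple in $\T^N$ for each $n\geq1$. Pass to a
subsequence along which the tuples converge. Let $F\subseteq\T$ be the
set of coordinates of the limit, and let $E\subseteq\R$ be the preimage
of $F$. Put $\gamma_n:=\pos{d_n}$, and define $f:\Gamma\to\{0,1\}$ by
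\[
f(k+x\alpha)=1\iff x\in D\qquad(k,x\in\Z).
\]

Let $J$ be a compact interval disjoint from $E$. Its image in $\T$ has
positive distance from $F$, so for all large $n$ it is disjoint from
$\eta(\Delta_D(0,d_n))$. This says that $\gamma_n$ is a period of $f$ on
$J$. Hence Lemma~\ref{lem:periods} applies to every component $I$ of
$\R\setminus E$. There are finitely many components up to translation by
integers, and $f$ has period $1$. Taking a common multiple, we get one
$m$ that works for all of them.

Fix $a\in\Z$. By the choice of $m$, the function $u\mapsto f(a\alpha+mu)$
on $\Gamma$ is constant on each component of the complement of
$(E-a\alpha)/m$. Its value at $k+y\alpha$ is $1$ exactly when
$a+my\in D$. Moreover, $(E-a\alpha)/m$ is the preimage in $\R$ of the
finite set $\{v\in\T:\eta(a)+mv\in F\}$. So $\{y:a+my\in D\}$ is a step
set.
\end{proof}

\section{Defining the cyclic order}

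We now deduce Theorem~\ref{thm:main}, keeping the notation of the
previous section. The first step is to define the sign of $\pos{x}$ when
$\pos{x}$ is small.

\begin{lem}\label{lem:sign}
There are a definable $P\subseteq\Z$ and $0<\rho<\frac18$ such that,
whenever $|\pos{x}|<\rho$, we have $x\in P$ if and only if $\pos{x}>0$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:step}, there is $m\geq1$ such that the definable set
$Y:=\{y:my\in X\}$ is a step set. It contains
$\eta^{-1}(-\frac1{16m},\frac1{16m})$ and is disjoint from
$\eta^{-1}(\frac1{4m},\frac3{4m})$. So, among the finitely many arcs in
the definition of a step set, some have preimage contained in $Y$ and
some have preimage disjoint from $Y$. Going around $\T$ in the positive
direction, we find an arc of the first kind followed immediately by one
of the second. Thus there are $v\in\R$ and $0<\rho<\frac18$ with
\[
\eta^{-1}(v-2\rho,v)\subseteq Y
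\qquad\text{and}\qquad
\eta^{-1}(v,v+2\rho)\cap Y=\emptyset.
\]
Choose a definable $B$ with
$\eta^{-1}[v-\frac\rho2,v]\subseteq B\subseteq\eta^{-1}(v-\rho,v+\rho)$,
and let
\[
P:=\{x\in\Z:y+x\notin Y\text{ for some }y\in B\cap Y\}.
\]
Clearly $0\notin P$. If $0<\pos{x}<\rho$, pick
$y\in\eta^{-1}(v-\frac12\pos{x},v)$. Then $y\in B\cap Y$ and
$y+x\in\eta^{-1}(v,v+2\rho)$, so $x\in P$. If $-\rho<\pos{x}<0$, then
every $y\in B\cap Y$ lies in $\eta^{-1}(v-\rho,v]$, and so
$y+x\in\eta^{-1}(v-2\rho,v)\subseteq Y$. Hence $x\notin P$.
\end{proof}

\begin{lem}\label{lem:half}
The set $H:=\eta^{-1}(0,\frac12)$ is definable.
\end{lem}

\begin{proof}
Each point of $\T$ has an open neighborhood $U$ such that $H$ agrees on
$\eta^{-1}(U)$ with a definable set. At $0$ we can use $P$. At $\frac12$
we can use $\{x:-2x\in P\}$: if $x\alpha\equiv\frac12-s\pmod1$ with
$|s|<\frac\rho2$, then $\pos{-2x}=2s$, and $x\in H$ if and only if $s>0$.
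At any other point we can use $\Z$ or $\emptyset$.

Since $\T$ is compact, it is covered by closed arcs $K_1,\dots,K_n$ such
that each $K_i$ lies in one of these neighborhoods, say $U_i$, with
corresponding definable set $H_i$. Choose definable sets $B_i$ with
$\eta^{-1}(K_i)\subseteq B_i\subseteq\eta^{-1}(U_i)$. Then
$H=\bigcup_{i=1}^{n}(B_i\cap H_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\alpha$ from Lemma~\ref{lem:character}, so that $H$ is definable by
Lemma~\ref{lem:half}. It suffices to verify the familiar description of
the cyclic order in terms of a half circle:
\[
C_\alpha(a,b,c)\iff
\text{at least two of }b-a,\ c-b,\ a-c\text{ lie in }H.
\]
If two of $a,b,c$ are equal, both sides fail, since $0\notin H$ and
$H\cap(-H)=\emptyset$. Otherwise, consider the fractional parts of
$(b-a)\alpha$, $(c-b)\alpha$ and $(a-c)\alpha$. They lie in
$(0,1)\setminus\{\frac12\}$. If $C_\alpha(a,b,c)$ holds, their sum is
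$1$, so at least two of them are less than $\frac12$. If it fails, their
sum is $2$, so at most one of them is less than $\frac12$.
\end{proof}

\begin{rem}
An infinite step set contains the preimage of an open arc, and so is
generic. Thus Theorem~\ref{thm:step} also shows that, when
$G^{00}\neq G^{0}$, every infinite definable subset of $\Z$ is generic.
This special case of \cite[Theorem 1.3]{Alo24} is an input to the
original proof and a consequence of ours. We do not reprove the general
case of that theorem, nor the converse of Theorem~\ref{thm:main}, which
is \cite[Theorem 6.1]{Alo24}.
\end{rem}

\end{document}
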